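\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The variance of the non-backtracking random walk on Ramanujan graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on every Ramanujan graph, the variance of the non-backtracking random walk has the asymptotics conjectured by Nestoridi and Sarnak at all times before the cutoff window, and to any given accuracy at all but boundedly many times in their range.
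\end{abstract}

\section{Introduction}

Let $X$ be a simple graph on $n$ vertices, regular of a fixed degree $d=p+1\geq 3$, and put
\[L=\log_p n.\]
We call $X$ Ramanujan if all eigenvalues of its adjacency matrix, apart from one copy of $d$, lie in $[-2\sqrt p,2\sqrt p]$. Let $K_t(x,y)$ count the non-backtracking walks of $t$ steps from $x$ to $y$. There are $N(t)=(p+1)p^{t-1}$ such walks leaving $x$, and the non-backtracking random walk (NBRW) picks one of them uniformly. The spread of their endpoints is measured by the variance
\[W(t,x)=\sum_{y\in X}\left(K_t(x,y)-\frac{N(t)}{n}\right)^2,\qquad W_2(t)=\frac1n\sum_{x\in X}W(t,x).\]
Thus $W(t,x)/N(t)^2$ is the squared $\ell^2$ distance of the NBRW from the uniform measure. If the $N(t)$ endpoints were independent and uniform, the expected variance would be $(1-1/n)N(t)$. Nestoridi and Sarnak \cite{NS} proposed that the Ramanujan property alone forces this behaviour.

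\begin{conjecture}[Nestoridi--Sarnak]\label{conj}
Along any sequence of Ramanujan graphs with $n\to\infty$, one has $W_2(t)\sim N(t)$ for $t<2L$.
\end{conjecture}

Lubetzky and Peres \cite{LP} showed that the NBRW on a Ramanujan graph has cutoff at time $L$, by way of the bound $W(t,x)=O(t^2N(t))$. For fixed $t$, Conjecture \ref{conj} follows from the theorem of Ab\'ert, Glasner and Vir\'ag \cite{AGV} that Ramanujan graphs have few short cycles. When the girth $g$ is at least a constant times $L$, it is shown in \cite{NS} that $W(t,x)=O(N(t))$ for $L\leq t\leq 2L$, and that the conjecture holds for $t<g/5$. Sarnak and Zubrilina \cite{SZ} treat certain arithmetic families by means of modular forms.

Our results assume nothing about girth, symmetry or arithmetic. We state them for the error
\[E(t)=\frac1n\sum_{x\in X}\left|\frac{W(t,x)}{N(t)}-1\right|,\]
which bounds $|W_2(t)/N(t)-1|$ and also controls almost every individual starting point. Constants $C,c>0$ depend only on $d$, unless a subscript says otherwise.

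\begin{theorem}\label{main}
Every Ramanujan graph satisfies
\begin{equation}\label{mainbound}
\sum_{1\leq t\leq T}E(t)^2\leq C\left(1+\frac TL+\frac{T^5}{L^6}\right)
\end{equation}
for all $T\geq1$. In particular $W_2(t)\leq CN(t)$ for every $t\leq 2L$, and for each $\varepsilon>0$ the inequality
\[|W_2(t)-N(t)|\leq\varepsilon N(t)\]
fails for at most $C\varepsilon^{-2}$ of the times $t\leq 2L$.
\end{theorem}

The bound on the number of exceptional times does not depend on $n$. The next theorem shows that none of them comes before the cutoff window.

\begin{theorem}\label{early}
Every Ramanujan graph satisfies
\[E(t)\leq\frac{C}{\sqrt{1+L-t}}\qquad\text{for }1\leq t\leq L.\]
Hence Conjecture \ref{conj} holds whenever $L-t\to\infty$. If $t\leq(1-\eta)L$ with $\eta>0$, then $E(t)\leq C_\eta/L$.
\end{theorem}

\begin{remark}
The estimate \eqref{mainbound} reaches past the conjectured range. If $T\to\infty$ and $T=o(L^{3/2})$, it gives $W_2(t)\sim N(t)$ for all but $o(T)$ of the times $t\leq T$.
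\end{remark}

\begin{remark}\label{short}
We do not prove Conjecture \ref{conj} at every single time, since boundedly many exceptions with $t\geq L-O(1)$ remain possible. Ruling them out would show that Ramanujan graphs miss the Moore bound by an unbounded factor, which as far as we know is open. See Section \ref{exceptional}.
\end{remark}

Let $d_x(t)$ be the total variation distance from the uniform measure of the NBRW started at $x$. The two theorems describe both sides of the cutoff.

\begin{corollary}\label{mix}
Let $X$ be a Ramanujan graph.
\begin{enumerate}
\item[(i)] For $t\leq L$, the number of distinct endpoints of the $N(t)$ walks from $x$, averaged over $x$, is at least $\big(1-C(1+L-t)^{-1/2}\big)N(t)$.
\item[(ii)] For $t\leq 2L$, the average of $d_x(t)$ over $x$ is at most $C\sqrt{n/N(t)}$. For all but $C$ of these times it is at most $\sqrt{n/N(t)}$.
\end{enumerate}
If $X$ is vertex transitive, both statements hold for every $x$.
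\end{corollary}

Next we turn to the combinatorial fact on which these results rest. A closed geodesic of length $k$ is a sequence of directed edges $(e_i)_{i\in\mathbb Z/k}$ in which each $e_{i+1}$ continues $e_i$ without backtracking. Let $\Psi(k)$ be the number of such sequences. The Ramanujan property gives at once that $\Psi(k)=p^k+O(np^{k/2})$. For fixed $k$, the bound $\Psi(k)=O_k(n\log\log n/\log n)$ is proved in \cite{AGV}; see also \cite{HR}. We obtain a larger saving, for all lengths together.

\begin{theorem}\label{geod}
For every $0<\eta\leq1$, every Ramanujan graph satisfies
\[\sum_{k\leq(2-\eta)L}\frac{\Psi(k)}{p^{k/2}}\leq C_\eta\,\frac{n}{L^2}.\]
\end{theorem}

The constant $2$ in the range cannot be increased, because $\Psi(k)\sim p^k$ once $k-2L\to\infty$.

Write the nontrivial eigenvalues as $2\sqrt p\cos\theta_j$ with $\theta_j\in[0,\pi]$, and set $\mu=\frac1n\sum_j\delta_{\theta_j}$. It is shown in \cite{AGV} that $\mu$ converges to the Kesten measure $\nu$ of \eqref{kesten} below. Theorem \ref{geod} controls this convergence down to the scale $1/L$.

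\begin{theorem}\label{local}
For every Ramanujan graph and every interval $I\subset[0,\pi]$ we have $|\mu(I)-\nu(I)|\leq C/L$. If $|I|\geq1/L$, then $\mu(I)\leq C\nu(I)$. In particular, at most $Cn/L^3$ eigenvalues lie within $1/L^2$ of $\pm2\sqrt p$.
\end{theorem}

The proof of Theorem \ref{geod} plays two inequalities against each other. Joining pairs of closed geodesics by long paths shows that a suitably normalized count is at least squared when the allowed length is multiplied by $16$. The spectrum shows that the same count grows by at most a constant factor. The count is therefore bounded. The idea that cycles can be strung together to raise the spectral radius goes back to Kesten \cite{Kesten}, and is used in \cite{AGV,LyP}. The spectral step uses the inequality $|\sin rx|\leq r|\sin x|$, which plays a similar role in \cite{NS}. Once the eigenvalues are controlled at scale $1/L$, the errors in Conjecture \ref{conj} are essentially Fourier coefficients of a bounded density, and Theorem \ref{main} follows from the large sieve.

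\section{Preliminaries}

From now on $X$ is a Ramanujan graph. We may assume that $n$ is large in terms of $d$ and $\eta$, since smaller graphs are covered by enlarging the constants. Put $\kappa=(p+1)/p$, so that $N(t)=\kappa p^t$.

Let $f_0=n^{-1/2},f_1,\dots,f_{n-1}$ be a real orthonormal basis of eigenfunctions of the adjacency matrix, where $f_j$ has eigenvalue $2\sqrt p\cos\theta_j$ for $j\geq1$. The measures
\[\mu_x=\sum_{j\geq1}f_j(x)^2\,\delta_{\theta_j}\]
have mass $1-1/n$, and their average over $x$ is $\mu$. Set $\omega(\theta)=e^{\ii\theta}-p^{-1}e^{-\ii\theta}$, and for $t\geq1$ let
\begin{equation}\label{Rt}
R_t(\theta)=\frac{\sin((t+1)\theta)-p^{-1}\sin((t-1)\theta)}{\sin\theta}=\frac{\im\big(\omega(\theta)e^{\ii t\theta}\big)}{\sin\theta}.
\end{equation}
This is a polynomial of degree $t$ in $\cos\theta$, and $|R_t|\leq 2t$. The standard expression for $K_t$ as a polynomial in the adjacency matrix (see \cite{ABLS,NS}) is
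\[K_t(x,y)=\frac{N(t)}{n}+p^{t/2}\sum_{j\geq1}R_t(\theta_j)f_j(x)f_j(y).\]
With $a_t(x)=p^{-t/2}K_t(x,x)\geq0$, it gives
\begin{equation}\label{spectral}
W(t,x)=p^t\mu_x(R_t^2),\qquad \mu_x(R_t)=a_t(x)-\frac{\kappa p^{t/2}}{n}.
\end{equation}

The Kesten measure is the probability measure on $[0,\pi]$ given by
\begin{equation}\label{kesten}
d\nu=\frac{2\kappa}{\pi}\,\frac{\sin^2\theta}{|\omega(\theta)|^2}\,d\theta.
\end{equation}
Since $1/2\leq|\omega|\leq3/2$, its density is comparable to $\sin^2\theta$. The functions $1,R_1,R_2,\dots$ are orthogonal for $\nu$, and $\nu(R_t^2)=\kappa$. We write $\hat\mu(k)=\int\cos k\theta\,d\mu$, and similarly for $\nu$. Then $2\hat\nu(k)=-(p-1)p^{-k/2}$ for even $k\geq2$, and $\hat\nu(k)=0$ for odd $k$.

Let $B$ be the matrix indexed by the $nd$ directed edges, with $B(e,f)=1$ if $f$ continues $e$ without backtracking and $B(e,f)=0$ otherwise. Then $\Psi(k)=\operatorname{tr}B^k$. By \cite[Proposition 3.1]{LP}, $B$ is unitarily equivalent to a block diagonal matrix with the following blocks:
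\begin{itemize}
\item the eigenvalue $p$, on the constant functions;
\item for each $j\geq1$, a triangular $2\times2$ block with diagonal entries $\sqrt p\,e^{\pm\ii\theta_j}$ and off-diagonal entry of modulus at most $2p$;
\item the eigenvalues $-1$ and $1$, with multiplicities $nd/2-n$ and $nd/2-n+1$.
\end{itemize}
We need two consequences. First, for $s\geq1$,
\begin{equation}\label{Bnorm}
\big\|B^s|_{\mathbf 1^\perp}\big\|\leq Csp^{s/2}.
\end{equation}
Second, taking traces gives, for $k\geq1$,
\begin{equation}\label{trace}
b_k:=\frac{\Psi(k)}{np^{k/2}}=2\big(\hat\mu(k)-\hat\nu(k)\big)+\frac{p^{k/2}+p^{-k/2}}{n}.
\end{equation}

\section{The closed geodesics}

In this section we bound
\[\beta(r)=\sum_{1\leq k\leq r}b_k.\]
We write $\bar e$ for the reverse of a directed edge $e$, and $\bar Q$ for the reverse of a walk $Q$.

\subsection{Dumbbells}

The key lemma is the following quadratic lower bound.

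\begin{lemma}\label{dumbbell}
For every integer $2\leq\ell\leq L$,
\[\beta(16\ell)\geq\ell^2\beta(\ell)^2-C\ell^8p^{-\ell}.\]
\end{lemma}

\begin{proof}
Let $\gamma=(e_1,\dots,e_k)$ be a closed geodesic, and let $v$ be the initial vertex of $e_1$. An \emph{exit} of $\gamma$ is an edge leaving $v$ other than $e_1$ and $\bar e_k$. Since $e_1\neq\bar e_k$, there are exactly $p-1$ exits. For a directed edge $f$, let $\phi(f)$ be the sum of $p^{-|\gamma|/2}$ over the closed geodesics of length $|\gamma|\leq\ell$ which have $f$ as an exit. Then
\begin{equation}\label{phi}
\sum_f\phi(f)=(p-1)n\beta(\ell),\qquad 0\leq\phi(f)\leq C\ell^2.
\end{equation}
The upper bound holds because \eqref{spectral} gives $a_k(v)\leq 2k+\kappa$ for $k\leq L$.

A \emph{dumbbell} is a triple $(\gamma,Q,\gamma')$ of the following kind. Both $\gamma$ and $\gamma'$ are closed geodesics of length at most $\ell$. The \emph{bar} $Q=(q_1,\dots,q_s)$ is a non-backtracking walk with $6\ell<s\leq7\ell$, such that $q_1$ is an exit of $\gamma$ and $\bar q_s$ is an exit of $\gamma'$. The exit conditions say precisely that
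\[w=\gamma\,Q\,\gamma'\,\bar Q\]
is a closed geodesic. Its length satisfies $12\ell<|w|\leq16\ell$, and we give the dumbbell the weight $p^{-|w|/2}$. Call a bar, or a dumbbell with that bar, \emph{good} if the $2(s-\ell+1)$ segments of length $\ell$ in $Q$ and $\bar Q$ are pairwise different walks.

\medskip
\emph{The weight of the good dumbbells.} The dumbbells with a given $s$ have total weight
\[p^{-s}\sum_{f,f'}\phi(f)\,B^{s-1}(f,f')\,\phi(\bar f').\]
We separate the constant part of $\phi$ and apply \eqref{Bnorm} and \eqref{phi}. The total weight is then at least
\[\frac{(p-1)^2}{p(p+1)}\,n\beta(\ell)^2-Cn\ell^5p^{-s/2}\ \geq\ \frac n6\,\beta(\ell)^2-Cn\ell^5p^{-3\ell}.\]

If $Q$ is not good, then two of its segments of length $\ell$, starting at positions $i\leq i'$, are either equal with $i<i'$, or reverses of each other. In the second case they cannot overlap. Indeed, at the centre of the overlap we would have $q_u=\bar q_u$ or $q_{u+1}=\bar q_u$. So in both cases each of the edges $q_{i'},\dots,q_{i'+\ell-1}$ is determined by an earlier edge. It follows that at most $2s^2nd\,p^{s-1-\ell}$ bars of length $s$ are not good. By \eqref{phi}, the dumbbells with these bars have weight at most $Cn\ell^6p^{-\ell}$. Summing over the $\ell$ values of $s$, the good dumbbells have total weight at least
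\begin{equation}\label{weight}
\frac{n\ell}{6}\,\beta(\ell)^2-Cn\ell^7p^{-\ell}.
\end{equation}

\medskip
\emph{Multiplicity.} A dumbbell gives $|w|$ closed geodesics, by cyclic rotation of $w$. We claim that a given closed geodesic $(w_i)_{i\in\mathbb Z/m}$ arises from at most two pairs consisting of a good dumbbell and a rotation.

Such a pair marks the set $I\subset\mathbb Z/m$ of positions occupied by $Q$ and $\bar Q$. This set consists of two arcs, and its complement consists of two nonempty arcs of length at most $\ell$. The pair also gives a residue $\sigma$ such that $\sigma-I=I$ and
\[w_{\sigma-i}=\bar w_i\qquad\text{for }i\in I.\]
The reflection $i\mapsto\sigma-i$ exchanges the first and last positions of $\gamma$, and these two edges are not reverses of each other. The same is true for $\gamma'$. Hence the two arcs of $I$ are exactly the maximal arcs of length greater than $\ell$ in the set $\{i:w_{\sigma-i}=\bar w_i\}$. So $\sigma$ determines $I$, and it only remains to choose which of the two complementary arcs is $\gamma$.

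It therefore suffices to show that two such pairs, with data $(I,\sigma)$ and $(I',\sigma')$, have $\sigma=\sigma'$. The complements of $I$, $I'$ and $\sigma'-I$ together make up six arcs of length at most $\ell$. Each of them meets at most $2\ell-1$ of the $m>12\ell$ arcs of length $\ell$. So there is an arc $H$ of length $\ell$ with
\[H\subset I\cap I',\qquad \sigma'-H\subset I.\]
The arcs $\sigma-H$ and $\sigma'-H$ both lie in $I$, and both carry the reverse of the walk carried by $H$. Since the first dumbbell is good, these two arcs coincide. Thus $\sigma=\sigma'$, which proves the claim.

Each dumbbell has more than $12\ell$ rotations, so $n\beta(16\ell)$ is at least $6\ell$ times the quantity \eqref{weight}. This is the stated inequality.
\end{proof}

\subsection{The Jackson kernels}

For an integer $m\geq1$ put
\[J_m(\theta)=\left(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\right)^4=\sum_{|k|\leq2m-2}c_m(k)e^{\ii k\theta}.\]
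The inequality $|\sin rx|\leq r|\sin x|$ gives
\begin{equation}\label{monotone}
0\leq J_{rm}\leq J_m\qquad\text{for every integer }r\geq1.
\end{equation}
For $|\theta|\leq\pi$ we have $J_m(\theta)\leq\min\{1,(\pi/m\theta)^4\}$, and so
\begin{equation}\label{moments}
\int_{-\pi}^{\pi}J_m\,d\theta\leq\frac Cm,\qquad\int_{-\pi}^{\pi}\theta^2J_m\,d\theta\leq\frac C{m^3}.
\end{equation}

\begin{lemma}\label{jackson}
For every $m\geq1$,
\begin{equation}\label{upper}
\mu(J_m)\leq\frac{C}{m^3}+\frac{\beta(2m)}{m}.
\end{equation}
If $0<\eta\leq1$ and $m$ is large in terms of $\eta$, then
\begin{equation}\label{lower}
\frac{\beta((2-\eta)m)}{m}\leq C_\eta\left(\mu(J_m)+\frac{p^m}{n}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\xi_1+\xi_2-\xi_3-\xi_4$, where the $\xi_i$ are independent and uniform on $\{0,\dots,m-1\}$. Then $c_m(k)=\mathbb P(\xi=k)$. Thus $0\leq c_m(k)\leq1/m$, and $c_m(k)$ is nonincreasing in $|k|$. The probability that $\xi\geq(2-\eta)m$ has a positive limit as $m\to\infty$. Therefore, for large $m$ and $0\leq k\leq(2-\eta)m$,
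\[c_m(k)\geq\frac{\mathbb P(\xi\geq k)}{2m}\geq\frac{c_\eta}{m}.\]
By \eqref{trace} and the fact that $\mu$ has mass $1-1/n$,
\[\mu(J_m)=\nu(J_m)+\sum_{k\geq1}c_m(k)b_k-\epsilon_m,\qquad\text{where }0\leq\epsilon_m\leq\frac{Cp^m}{n}.\]
Finally $0\leq\nu(J_m)\leq Cm^{-3}$, by \eqref{kesten} and \eqref{moments}. Both inequalities follow, since $b_k\geq0$.
\end{proof}

\subsection{The count for Ramanujan graphs}

\begin{proof}[Proof of Theorem \ref{geod}]
Take $m=\lfloor L/64\rfloor$ and $\ell=2m$, and set $y=\ell^2\beta(\ell)$. We apply \eqref{lower} with $32m$ in place of $m$ and $\eta=1$, then \eqref{monotone}, and then \eqref{upper}. Since $p^{32m}/n\leq n^{-1/2}$, this gives
\[\frac{\beta(16\ell)}{32m}\leq C\big(\mu(J_m)+n^{-1/2}\big)\leq C\left(\frac1{m^3}+\frac{\beta(\ell)}{m}\right).\]
In other words $\ell^2\beta(16\ell)\leq C(1+y)$. On the other hand, Lemma \ref{dumbbell} gives $\ell^2\beta(16\ell)\geq y^2-C$. Hence $y\leq C$, that is,
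\begin{equation}\label{seed}
\beta(2m)\leq C/L^2.
\end{equation}

To extend the range, let $m_1=\lfloor\eta L/64\rfloor\leq m$, and let $m_2$ be the largest multiple of $m_1$ which is at most $(1-\eta/8)L$. By \eqref{monotone}, \eqref{upper} and \eqref{seed},
\[\mu(J_{m_2})\leq\mu(J_{m_1})\leq C_\eta/L^3.\]
We have $m_2\geq(1-\eta/4)L$, so that $(2-\eta/2)m_2\geq(2-\eta)L$. Also $p^{m_2}/n\leq n^{-\eta/8}$. Applying \eqref{lower} with $m_2$ and $\eta/2$ yields $\beta((2-\eta)L)\leq C_\eta/L^2$, as required.
\end{proof}

\section{The density of the eigenvalues}

We now transfer Theorem \ref{geod} to the measures $\mu_x$. The cycles near $x$ enter only through the quantity
\[Z_x=1+L\sum_{1\leq j\leq L}a_j(x).\]

\begin{lemma}\label{Z}
For every $j\geq1$ we have $\frac1n\sum_xa_j(x)\leq\beta(j)$. Consequently $\frac1n\sum_xZ_x\leq C$.
\end{lemma}

\begin{proof}
Take a closed non-backtracking walk of length $j$. Remove its first and last edges for as long as they are reverses of each other. What remains is a closed geodesic of length $j-2i$, for some $i\geq0$. For $i\geq1$, a given closed geodesic arises from $(p-1)p^{i-1}$ walks. Therefore
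\[\frac1n\sum_xa_j(x)=b_j+\frac{p-1}{p}\sum_{1\leq i<j/2}b_{j-2i}\leq\beta(j).\]
The second statement follows because $\beta(L)\leq C/L^2$, by Theorem \ref{geod}.
\end{proof}

\begin{lemma}\label{interval}
For every $x\in X$ and $\theta_0\in[0,\pi]$,
\[\mu_x\big\{\theta:|\theta-\theta_0|\leq1/L\big\}\leq CZ_x\,\frac{\sin^2\theta_0+L^{-2}}{L}.\]
\end{lemma}

\begin{proof}
Let $m=\lfloor L/2\rfloor$ and $F(\theta)=J_m(\theta-\theta_0)+J_m(\theta+\theta_0)$. This is a nonnegative polynomial in $\cos\theta$ of degree at most $L$, and $F\geq1/2$ where $|\theta-\theta_0|\leq1/L$. Its orthogonal expansion is
\[F=\nu(F)+\kappa^{-1}\sum_{1\leq j\leq L}\nu(FR_j)\,R_j.\]
Since $F\geq0$, we have $|\nu(FR_j)|\leq2j\,\nu(F)$. Integrating against $\mu_x$ and using \eqref{spectral} gives
\[\mu_x(F)\leq\nu(F)\Bigg(1+\sum_{1\leq j\leq L}2j\Big(a_j(x)+\frac{p^{j/2}}{n}\Big)\Bigg)\leq CZ_x\,\nu(F).\]
Finally, by \eqref{kesten} and \eqref{moments},
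\[\nu(F)\leq C\int_{-\pi}^{\pi}J_m(u)\big(\sin^2\theta_0+u^2\big)\,du\leq C\,\frac{\sin^2\theta_0+L^{-2}}{L}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
An interval $I$ of length between $1/L$ and $2/L$, with midpoint $\theta_0$, has $\nu(I)\geq c(\sin^2\theta_0+L^{-2})/L$. Averaging Lemma \ref{interval} over $x$ and using Lemma \ref{Z}, we get $\mu(I)\leq C\nu(I)$. Longer intervals are disjoint unions of such intervals. The eigenvalues within $1/L^2$ of $\pm2\sqrt p$ have $\sin\theta_j\leq C/L$, so there are at most $Cn/L^3$ of them.

For the first assertion we extend $\mu$ and $\nu$ to even measures on the circle. The indicator function of an arc lies between two trigonometric polynomials of degree at most $L$, which have bounded coefficients and whose difference has integral $O(1/L)$. These are Selberg's polynomials \cite[Chapter 1]{Mont}. As $\nu$ has bounded density, we obtain
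\[|\mu(I)-\nu(I)|\leq\frac CL+C\sum_{0\leq k\leq L}|\hat\mu(k)-\hat\nu(k)|.\]
By \eqref{trace}, the last sum is at most $\beta(L)+Cn^{-1/2}\leq C/L^2$.
\end{proof}

\section{The variance of the non-backtracking random walk}

\subsection{Collisions}

For small times, the variance can be read off from the closed walks. Set
\[\Delta_x(t)=\kappa^{-1}\Bigg(a_{2t}(x)+\frac{p-1}{p}\sum_{i=1}^{t-1}a_{2i}(x)\Bigg)\geq0.\]

\begin{lemma}\label{collision}
For all $t\geq1$ and $x\in X$ we have $\sum_yK_t(x,y)^2=N(t)(1+\Delta_x(t))$. Equivalently,
\begin{equation}\label{exact}
\frac{W(t,x)}{N(t)}-1=\Delta_x(t)-\frac{N(t)}{n}.
\end{equation}
\end{lemma}

\begin{proof}
The sum counts ordered pairs of non-backtracking walks of length $t$ from $x$ with a common endpoint. In $N(t)$ of these pairs the two walks are equal. In any other pair they share exactly their last $t-i$ edges, for some $1\leq i\leq t$. Delete the shared edges, and follow the first walk by the reverse of the second. This gives a closed non-backtracking walk of length $2i$ at $x$. Each such closed walk comes from one pair if $i=t$, and from $(p-1)p^{t-i-1}$ pairs if $i<t$.
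\end{proof}

\subsection{The large sieve}

For larger times we use the following form of the large sieve inequality. The proof is Gallagher's \cite{Gal}.

\begin{lemma}\label{sieve}
Let $\rho$ be a positive measure on $[0,\pi]$ which gives mass at most $M/L$ to every interval of length $1/L$. If $G$ is measurable and $|G|\leq1$, then
\[\sum_{1\leq t\leq T}\left|\int G(\theta)e^{2\ii t\theta}\,d\rho\right|^2\leq CM^2\left(1+\frac TL\right).\]
\end{lemma}

\begin{proof}
By duality it is enough to show that $\int|P|\,d\rho\leq CM\sqrt{1+T/L}$ whenever $P(\theta)=\sum_{1\leq t\leq T}z_te^{2\ii t\theta}$ and $\sum|z_t|^2=1$. Cut $[0,\pi]$ into $\lceil\pi L\rceil$ equal intervals $I$. On each of them,
\[\sup_I|P|^2\leq\frac1{|I|}\int_I|P|^2\,d\theta+2\int_I|P||P'|\,d\theta.\]
Since $\int_0^\pi|P|^2=\pi$ and $\int_0^\pi|P'|^2\leq4\pi T^2$, we get $\sum_I\sup_I|P|^2\leq C(L+T)$. The Cauchy--Schwarz inequality now gives
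\[\int|P|\,d\rho\leq\frac ML\sum_I\sup_I|P|\leq\frac{CM}{L}\sqrt{L(L+T)}.\qedhere\]
\end{proof}

\subsection{The asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Rt},
\begin{equation}\label{square}
R_t(\theta)^2=\frac{|\omega(\theta)|^2-\re\big(\omega(\theta)^2e^{2\ii t\theta}\big)}{2\sin^2\theta}.
\end{equation}
Let $\Omega=\{\theta\in[0,\pi]:\sin\theta\geq1/L\}$, and let $\rho_x$ be the restriction of $\mu_x/\sin^2\theta$ to $\Omega$. If $\theta,\theta_0\in\Omega$ and $|\theta-\theta_0|\leq1/L$, then $\sin\theta_0\leq2\sin\theta$. So Lemma \ref{interval} shows that
\begin{equation}\label{rho}
\rho_x(I)\leq\frac{CZ_x}{L}\ \text{ whenever }|I|\leq\frac1L,\qquad\text{and}\qquad\mu_x(\Omega^c)\leq\frac{CZ_x}{L^3}.
\end{equation}
We integrate \eqref{square} over $\Omega$, and use $R_t^2\leq4t^2$ on its complement. This gives
\begin{equation}\label{split}
\mu_x(R_t^2)=\Gamma_x-\re S_x(t)+O\left(\frac{Z_xt^2}{L^3}\right),
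\end{equation}
where
\[\Gamma_x=\frac12\int|\omega|^2\,d\rho_x,\qquad S_x(t)=\frac12\int\omega^2e^{2\ii t\theta}\,d\rho_x.\]
By \eqref{rho} and Lemma \ref{sieve},
\begin{equation}\label{bessel}
\sum_{1\leq t\leq T}|S_x(t)|^2\leq CZ_x^2\left(1+\frac TL\right).
\end{equation}

The term $\Gamma_x$ does not depend on $t$, so we can evaluate it at one convenient time. By \eqref{bessel} there is $1\leq t_0\leq L/2$ with $|S_x(t_0)|\leq CZ_xL^{-1/2}$. At this time $\Delta_x(t_0)\leq Z_x/L$ and $N(t_0)/n\leq\kappa n^{-1/2}$. Hence \eqref{spectral} and \eqref{exact} give $|\mu_x(R_{t_0}^2)-\kappa|\leq CZ_x/L$. Comparing with \eqref{split}, we find that $|\Gamma_x-\kappa|\leq CZ_xL^{-1/2}$. Therefore, for all $t\geq1$,
\begin{equation}\label{formula}
\frac{W(t,x)}{N(t)}-1=-\kappa^{-1}\re S_x(t)+O\left(Z_x\Big(\frac1{\sqrt L}+\frac{t^2}{L^3}\Big)\right).
\end{equation}
Together with \eqref{bessel}, this shows that
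\[\Bigg(\sum_{1\leq t\leq T}\left|\frac{W(t,x)}{N(t)}-1\right|^2\Bigg)^{1/2}\leq CZ_x\left(1+\frac TL+\frac{T^5}{L^6}\right)^{1/2}.\]
We average over $x$. Minkowski's inequality and Lemma \ref{Z} give \eqref{mainbound}. The other statements of the theorem follow by taking $T=2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{early}]
Let $\Delta(t)$ be the average of $\Delta_x(t)$ over $x$. By \eqref{exact},
\begin{equation}\label{compare}
|E(t)-\Delta(t)|\leq\frac{N(t)}{n}=\kappa p^{t-L}.
\end{equation}
So Theorem \ref{main} gives $\sum_{t\leq L}\Delta(t)^2\leq C$. Since the $a_j(x)$ are nonnegative, the definition of $\Delta_x$ shows that $\Delta(t)\leq2\Delta(t')$ whenever $t\leq t'$. Summing over the integers $t'\in[t,L]$, we get
\begin{equation}\label{Delta}
\Delta(t)\leq C(1+L-t)^{-1/2}\qquad\text{for }t\leq L.
\end{equation}
The first bound of the theorem now follows from \eqref{compare}. If $t\leq(1-\eta)L$, then Lemma \ref{Z} and Theorem \ref{geod} give $\Delta(t)\leq t\beta(2t)\leq C_\eta/L$, and we again conclude by \eqref{compare}.
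\end{proof}

\subsection{The two sides of the cutoff}

\begin{proof}[Proof of Corollary \ref{mix}]
By the Cauchy--Schwarz inequality and Lemma \ref{collision}, the number of $y$ with $K_t(x,y)>0$ is at least
\[\frac{N(t)}{1+\Delta_x(t)}\geq N(t)\big(1-\Delta_x(t)\big).\]
So (i) follows from \eqref{Delta}. The same inequality gives $2d_x(t)\leq\sqrt{nW(t,x)}/N(t)$, and hence
\[\frac1n\sum_xd_x(t)\leq\frac12\sqrt{\big(1+E(t)\big)\frac{n}{N(t)}}.\]
By Theorem \ref{main}, $E(t)\leq C$ for all $t\leq2L$, and $E(t)\leq3$ for all but $C$ of these times. This proves (ii). On a vertex transitive graph, none of these quantities depends on $x$.
\end{proof}

\section{The exceptional times}\label{exceptional}

We close by describing what remains of Conjecture \ref{conj}. It amounts to an arbitrarily small improvement on the error term in $\Psi(k)=p^k+O(np^{k/2})$.

\begin{proposition}\label{equiv}
Consider a sequence of Ramanujan graphs, and times $t\to\infty$ with $t=O(L)$. The following are equivalent.
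\begin{enumerate}
\item[(i)] $W_2(t+h)\sim N(t+h)$ for every fixed integer $h$.
\item[(ii)] $\Psi(2t+2h)=p^{2t+2h}+o(np^t)$ for every fixed integer $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $u_s=\hat\mu(2s)$, so that $|u_s|\leq1$. By \eqref{trace}, statement (ii) says that $u_{t+h}\to0$ for each $h$.

Assume (i). Taking second differences in \eqref{square} gives, for $s\geq2$,
\[\mu\big(R_{s+1}^2-2R_s^2+R_{s-1}^2\big)=2\left(u_{s+1}-\frac2p\,u_s+\frac1{p^2}\,u_{s-1}\right).\]
The left side tends to $0$ when $s=t+h$. So any subsequential limit $(v_h)_{h\in\mathbb Z}$ of $(u_{t+h})_h$ satisfies $v_{h+1}-2p^{-1}v_h+p^{-2}v_{h-1}=0$. Thus $v_h=(\alpha+\alpha'h)p^{-h}$. This is bounded on $\mathbb Z$ only if it vanishes, which proves (ii).

Assume (ii). It is enough to treat $h=0$. Let $S(t)$ be the average of $S_x(t)$ over $x$. By \eqref{formula} and Lemma \ref{Z}, we must show that $\re S(t)\to0$. Fix a small $\delta>0$. Choose a smooth, even, $\pi$-periodic function $\chi$ with values in $[0,1]$, which is $0$ where $|\sin\theta|\leq\delta$ and $1$ where $|\sin\theta|\geq2\delta$. Set $F=\chi\omega^2/(2\sin^2\theta)$. When $L\geq1/\delta$, \eqref{rho} and Lemma \ref{Z} give
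\[S(t)=\int Fe^{2\ii t\theta}\,d\mu+O(\delta).\]
The function $F$ is smooth and $\pi$-periodic, and $F(-\theta)=\overline{F(\theta)}$. So $F=\sum_hF_he^{2\ii h\theta}$ with real, absolutely summable coefficients. The real part of the integral is $\sum_hF_hu_{t+h}$, which tends to $0$ by dominated convergence. As $\delta$ is arbitrary, (i) follows.
\end{proof}

Finally we justify Remark \ref{short}. The Moore bound says that the girth of a $d$-regular graph satisfies $g\leq2L+O(1)$. Suppose that a sequence of Ramanujan graphs had $g\geq2L-A$ for some constant $A$, and let $t$ be the largest integer below $g/2$. Then $\Delta_x(t)=0$ for all $x$, and \eqref{exact} gives
\[\frac{W_2(t)}{N(t)}=1-\frac{N(t)}{n}\leq1-p^{-A/2-1}.\]
So this $t=L+O(1)$ would be an exceptional time. Conjecture \ref{conj} at all times therefore implies that $2L-g\to\infty$ for Ramanujan graphs. We know of no proof of this, and for general regular graphs the opposite has been conjectured (see \cite[Conjecture 1]{KR}). In particular, the condition $L-t\to\infty$ in Theorem \ref{early} cannot be relaxed to include all $t\leq L$ without settling this question.

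\end{document}
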